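# THE MINIMUM NUMBER OF WORDS OF LENGTH FOUR IN LARGE $2^{n-m}$ DESIGNS OF RESOLUTION IV

Claude

*Autonomous unpublished manuscript*

Chen and Cheng (2009) gave a linear programming bound for the number of words of length four in a regular resolution IV design with $N$ runs and $5N/16<n<N/2$ factors. They found the exact minimum when $N/2-n$ is at most of order $\sqrt N$. We show that the minimum exceeds their bound by $o((N/2-n)^2)$ whenever $(N/2-n)/N^{2/3}\to\infty$. This determines the minimum, including its second-order term, with error $o(N^2)$ throughout the range. A corresponding formula is obtained for $17N/64\le n\le 5N/16$. We also improve the lower bound: the excess is at least $cN^{3/2}$ for some $n$, and is larger than any fixed multiple of $N$ for almost all $n$. Finally, an infinite family of minimum aberration designs with $N/2-n$ of order $N^{2/3}$ is identified.

*AMS subject classification.* 62K15.

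*Key words and phrases.* Bent function, complementary design, even design, hypergraph matching, minimum aberration, wordlength pattern.

**1. Introduction.** Let $D$ be a regular $2^{n-m}$ design with $N=2^{n-m}$ runs, and let $A_i(D)$ count its defining words of length $i$. The minimum aberration (MA) criterion of Fries and Hunter (1980) orders designs lexicographically by $(A_1,A_2,\ldots)$. When the highest attainable resolution is IV, the first quantity to be determined is
$$A_4^*(n,N)=\min\{A_4(D):A_1(D)=A_2(D)=A_3(D)=0\}.$$
Designs attaining it have weak minimum aberration.

For $5N/16<n<N/2$, every resolution IV design arises by deleting $\tilde n=N/2-n$ factors from the maximal even design [see Chen and Cheng (2006)]. Butler (2003) and Chen and Cheng (2009) showed that the deleted factors should themselves form an even design of least aberration. The latter paper evaluated $A_4^*$ when the deleted factors can have resolution VI, and proved that $A_4^*$ is always at least
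$$
\mathrm{LB}(n,N)=\frac{n^4}{12N}-\frac{3n^2-2n}{24}+\frac{n^2\tilde n^2}{12N(N/2-1)}. \tag{1}
$$
Better double-error-correcting codes enlarge the exact range [see Kölsch (2026) for recent ones], but it cannot pass $\tilde n=O(\sqrt N)$ in this way. The bound (1) can be raised by using the integrality of the sizes of alias sets [Cheng, Steinberg and Sun (1999)] or of the distances between runs [Xu (2003)]. Either refinement adds only $O(N)$.

In the other direction, greedy deletion gives $A_4^*\le\binom n4/(N/2-3)$ [Xu and Cheng (2008), Lemma 5]. This exceeds (1) by $n^2\tilde n^2/(3N^2)+O(N)$. These bounds therefore leave the term of order $N^2$ undetermined.

Approaching (1) amounts to finding a subset of a binary vector space, of prescribed size, whose nontrivial Fourier coefficients have nearly the same modulus. At density $1/2$, which lies outside our range, such sets are supplied by bent functions [Rothaus (1976)] and by the work of Schmidt (2019). Graphs of vectorial bent functions [Nyberg (1991)] give sparse examples whose size is a power of four. For cyclic groups at density $1/2$, the analogous problem was solved by the flat Littlewood polynomials of OpenAI (2026).

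Our construction for positive density follows the plan of that last paper: a bounded martingale, spreading of Fourier coefficients by quadratic phases, packing by a hypergraph matching, and rounding. Over GF(2), a quadratic phase can change a modulus only by a power of two, so the first two steps have to be done differently. Densities tending to zero require a further construction.

The purpose of this article is to determine how close $A_4^*$ is to (1). Section 2 collects the tools. In Section 3 we prove that the difference is $o(\tilde n^2)$ when $\tilde n/N^{2/3}\to\infty$, and we evaluate $A_4^*$ to within $o(N^2)$ for all $17N/64\le n<N/2$. The tables of Chen and Cheng (2009) might suggest that the difference is $O(N)$. Section 4 shows that this is false for almost all $n$. Section 5 gives a family of MA designs and states what remains open. The longer proofs are in the Appendix.

**2. Some technical tools.** All vector spaces are finite-dimensional over $\mathbb F_2$. For a real function $g$ on such a space, write $\hat g(u)=\sum_xg(x)(-1)^{u\cdot x}$. Sets are identified with their indicator functions.

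Put $q=N/2=2^d$ and $G=\mathbb F_2^d$. An even design of resolution at least IV has factor representation $\{(1,x):x\in S\}$ for some $S\subseteq G$. Its words of length four are the four-subsets of $S$ with sum zero, and its runs have Hamming weights $(|S|\pm\hat S(u))/2$. For $|S|=s$, Parseval's identity shows that the mean of $\hat S(u)^2$ over $u\ne0$ is $M^2$, where
$$M=M(s)=\sqrt{s(q-s)/(q-1)}.$$
Note that $s/2\le M^2\le s$ for $1\le s\le q/2$. Define
$$
\Delta(S)=\frac1{24q}\sum_{u\ne0}\bigl(\hat S(u)^2-M^2\bigr)^2,\qquad \Delta(q,s)=\min_{|S|=s}\Delta(S).
$$
We also write $\|\phi\|_4^4=q^{-1}\sum_{u\ne0}\phi(u)^4$, with the zero frequency omitted. The first lemma restates the standard fourth moment identity.

LEMMA 1. *For $5N/16<n<N/2$,*
$$A_4^*(n,N)=\mathrm{LB}(n,N)+\Delta(q,\tilde n). \tag{2}$$

PROOF. Let $|S|=n$. Counting ordered quadruples with sum zero gives
$$24A_4+3n^2-2n=\frac1q\sum_u\hat S(u)^4=\frac{n^4+(q-1)M^4}{q}+24\Delta(S).$$
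Thus $A_4=\mathrm{LB}(n,N)+\Delta(S)$. Complementation preserves $M$ and changes the sign of $\hat S(u)$ for $u\ne0$, so $\Delta(S)=\Delta(G\setminus S)$. Since $n>q/2$, every $S$ of size $n$ gives a design of full rank. □

The next lemma allows us to work with $[0,1]$-valued functions in place of sets.

LEMMA 2. *Let $g:G\to[0,1]$ have sum $t\in(0,q)$, and let $0\le s\le q$ be an integer. Put*
$$V=1+|t-s|+\sum_xg(x)(1-g(x)),\qquad \kappa=\min\Bigl\{\frac st,\frac{q-s}{q-t}\Bigr\}.$$
*Then some $S$ with $|S|=s$ satisfies $\|\hat S-\kappa\hat g\|_4\le4\sqrt V$.*

PROOF. Let $g'=\kappa g$ if $s\le t$, and $g'=1-\kappa(1-g)$ otherwise. Then $\sum g'=s$, $\sum g'(1-g')\le V$, and $\hat g'=\kappa\hat g$ away from zero.

Include each $x$ in $S_0$ independently with probability $g'(x)$. The variance of $|S_0|$ is at most $V$, and
$$\mathrm E\|\hat S_0-\hat g'\|_4^4\le3V^2+V\le4V^2.$$
By the inequalities of Chebyshev and Markov, with positive probability both $\bigl||S_0|-s\bigr|\le2\sqrt V$ and $\|\hat S_0-\hat g'\|_4^4\le8V^2$. Adding or deleting points to reach size $s$ changes each Fourier coefficient by at most $2\sqrt V$. □

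Taking $g$ constant shows that $\Delta(q,s)=O(s^2)$. To do better, we begin with a function that is almost an indicator and whose Fourier coefficients differ in modulus only by powers of two. Write $a2^{\mathbb Z}=\{a2^j:j\in\mathbb Z\}$.

LEMMA 3. *Let $0<p<1$ and $a,\varepsilon>0$. There is a vector space $C$ and a function $f:C\to[0,1]$ of the form*
$$f(x)=p+\sum_{c\ne0}f_c(-1)^{c\cdot x},\qquad |f_c|\in\{0\}\cup a2^{\mathbb Z},$$
*such that the mean of $f(1-f)$ is at most $\varepsilon$.*

PROOF. Choose $\delta\in a2^{\mathbb Z}$ with $\delta\le\varepsilon/2$. Run a symmetric walk from $p$ with steps $\pm\delta$, stopping as soon as it is outside $[\delta,1-\delta]$. Let $f$ be its position at time $L$.

Use a separate sign variable $\xi_\omega$ for the step taken after each history $\omega$, and let $C$ be the space of assignments to these variables. Then
$$f=p+\delta\sum_\omega I_\omega\xi_\omega,$$
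where the sum is over unstopped histories of length less than $L$, and $I_\omega$ indicates that $\omega$ occurs. The function $I_\omega$ is a product of factors $(1\pm\xi_{\omega'})/2$ over the proper initial segments $\omega'$ of $\omega$. Every monomial of $I_\omega\xi_\omega$ has $\xi_\omega$ as its latest variable. Hence no monomial occurs twice, and every nonconstant coefficient is zero or $\pm\delta2^{-j}$.

The variance of $f$ is $\delta^2$ times the expected number of steps, and is at most $1/4$. So the walk is unstopped at time $L$ with probability at most $1/(4\delta^2L)$. If it has stopped, then $f(1-f)\le\delta$. It remains to take $L$ large. □

The following lemma, proved in the Appendix, makes all nonzero coefficients equal in modulus without changing the distribution of values.

LEMMA 4. *Let $F(x)=\sum_{c\in B}F_c(-1)^{c\cdot x}$ be a function on $C$, where $\emptyset\ne B\subseteq C\setminus\{0\}$ and $|F_c|=\varrho2^{-w_c}$, with $\varrho>0$ and integers $w_c\ge0$. There is a vector space $Y$ with the following property. For each $\varepsilon>0$ and all large $r$, writing $X=\mathbb F_2^r$, there are maps $\Phi_1,\ldots,\Phi_J:X\times Y\to C$ of degree at most two and disjoint sets $U_1,\ldots,U_J\subseteq X\setminus\{0\}$ such that:*

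(i) *each $\Phi_i(\cdot,y)$ is an affine surjection;*

(ii) *$|\widehat{F\circ\Phi_i}|$ equals $\varrho2^r$ on $U_i\times Y$ and is zero elsewhere;*

(iii) *$|U_i|=|Y|\varrho^{-2}\sum_cF_c^2$ for each $i$, and $\sum_i|U_i|\ge(1-\varepsilon)2^r$.*

These functions can be joined together. Let $I\subseteq\{1,\ldots,J\}$, and let $\iota_i:Y\to Z$, $i\in I$, be affine injections with disjoint images. Define $\Psi$ on $X\times Z$ by $\Psi(x,\iota_i(y))=F(\Phi_i(x,y))$, and set $\Psi=0$ elsewhere. At most one $i$ contributes to any Fourier coefficient, so
$$
|\hat\Psi(u,v)|=\begin{cases}\varrho2^r,&u\in\bigcup_{i\in I}U_i,\\0,&\text{otherwise.}\end{cases} \tag{3}
$$

**3. Weak minimum aberration designs of large run size.** Our main result is the following.

THEOREM 1. *If $s\le q/2$ and $s/q^{2/3}\to\infty$, then $\Delta(q,s)=o(s^2)$. Consequently, if $5N/16<n<N/2$ and $\tilde n/N^{2/3}\to\infty$, then*
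$$A_4^*(n,N)=\mathrm{LB}(n,N)+o(\tilde n^2).$$

We treat positive and vanishing densities separately. Only the case $\ell=1$ of the next proposition is needed for Theorem 1.

PROPOSITION 1. *Fix $\alpha\in(0,1)$, $\varepsilon\in(0,1/2)$ and an integer $\ell\ge1$. For all large $d$, there are functions $g_1,\ldots,g_\ell:G\to[0,1]$ and disjoint sets $R_1,\ldots,R_\ell\subseteq G\setminus\{0\}$, of total size at least $(1-2\varepsilon)q$, such that*
$$\sum g_i=\alpha q,\qquad \sum g_i(1-g_i)\le\varepsilon\alpha(1-\alpha)q,$$
$$\hat g_i(u)^2=(1+\varepsilon)\ell\alpha(1-\alpha)q\,1_{R_i}(u)\qquad(u\ne0).$$

PROOF. Fix the parity $d_0\in\{0,1\}$ of $d$, and put $v=(1+\varepsilon)\ell\alpha(1-\alpha)$. Apply Lemma 3 with $p=\alpha$, $a=\sqrt{v2^{d_0}}$ and tolerance $\varepsilon\alpha(1-\alpha)$. The function $F=f-\alpha$ satisfies
$$(1-\varepsilon)\alpha(1-\alpha)\le\sum_cF_c^2\le\alpha(1-\alpha).$$
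Lemma 4 applies to it with $\varrho=\max|F_c|=a2^h$ for some integer $h$.

Take $r=(d-d_0)/2-h$ and $Z=\mathbb F_2^{d-r}$. Then $G=X\times Z$ and $(\varrho2^r)^2=vq$. For large $d$, the number $J_0=|Z|/|Y|$ is an integer, and
$$\frac{\ell J_0|U_1|}{2^r}=\frac\ell v\sum_cF_c^2\in\Bigl[\frac{1-\varepsilon}{1+\varepsilon},\frac1{1+\varepsilon}\Bigr].$$
Lemma 4, used with $\varepsilon/2$, therefore supplies at least $\ell J_0$ maps.

Form $\ell$ disjoint groups of $J_0$ maps. Within each group, let the images of the $\iota_i$ be the cosets of a copy of $Y$ in $Z$, and take the function $\alpha+\Psi$. By (i), it has the same distribution of values as $f$. Its Fourier transform away from zero is given by (3). □

PROPOSITION 2. *Let $(q,s)$ run through a sequence along which $s/q\to0$, $s/q^{2/3}\to\infty$ and $s/4^{\lfloor\log_4s\rfloor}$ converges. Fix $\varepsilon\in(0,1/2)$. For all sufficiently late terms there is a function $g:G\to[0,1]$ with*
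$$
\sum g=(1+O(\varepsilon))s,\qquad\sum g(1-g)=O(\varepsilon s),\qquad\bigl\||\hat g|-M\bigr\|_4=O(\varepsilon^{1/4}M), \tag{4}
$$
*where the implied constants are absolute.*

The proof is in the Appendix.

PROOF OF THEOREM 1. It suffices to show that every admissible sequence has a subsequence along which $\Delta(q,s)/s^2\to0$. We may thus assume that $s/q\to\alpha\in[0,1/2]$ and that $s/4^{\lfloor\log_4s\rfloor}$ converges.

Fix a small $\varepsilon>0$. A function satisfying (4) eventually exists, by Proposition 1 if $\alpha>0$ and by Proposition 2 if $\alpha=0$. In Lemma 2 we then have $V=O(\varepsilon M^2)$ and $\kappa=1+O(\varepsilon)$. This gives a set $S$ of size $s$ with $\||\hat S|-M\|_4=O(\varepsilon^{1/4}M)$. By the Cauchy–Schwarz inequality,
$$24\Delta(S)\le\bigl\||\hat S|-M\bigr\|_4^2\,\bigl\||\hat S|+M\bigr\|_4^2=O(\sqrt\varepsilon\,s^2).$$
Since $\varepsilon$ is arbitrary, the first assertion follows. The second follows from (2). □

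For $\tilde n\le N^{3/4}$ we may use $\Delta(q,\tilde n)=O(\tilde n^2)$ instead. This gives a formula for the whole range.

COROLLARY 1. *Uniformly for $5N/16<n<N/2$,*
$$A_4^*(n,N)=\frac{n^4}{12N}-\frac{n^2}8+\frac{n^2}{24}\Bigl(1-\frac{2n}N\Bigr)^2+o(N^2).$$

Theorem 1 also describes the optimal designs. Under its hypotheses, all but $o(N)$ runs of any weak MA design have Hamming weight $n/2\pm(1/2+o(1))M$. Thus the standardized weights approach a two-point distribution.

For $17N/64\le n\le5N/16$, Xu and Cheng (2008, Theorem 3) proved that every MA design with $N\ge32$ is a projection of the design obtained by repeatedly doubling the $2^{5-1}$ design $I=ABCDE$. Combining this with the case $\ell=5$ of Proposition 1 gives the next result, proved in the Appendix.

THEOREM 2. *Uniformly for $17N/64\le n\le5N/16$,*
$$A_4^*(n,N)=\frac{26n^4}{375N}-\frac{n^2}8+\frac{n^2}{24}\Bigl(1-\frac{16n}{5N}\Bigr)^2+o(N^2).$$

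**4. An improved lower bound on the number of words of length four.** The sum of $\hat S$ over any $j$-dimensional flat is divisible by $2^j$. The linear program behind (1) does not use this fact. We exploit it by restricting $\hat S$ to a random flat. Random restrictions were used in a related way by Gopalan et al. (2011) to study the granularity of Fourier coefficients.

THEOREM 3. *Let $1\le s\le q/2$. Suppose that the integers $j\ge0$, $a\ge1$ and $b$ satisfy $2^j\le M^2$ and $|aM-b2^j|\le2^{j/2}/32$. Then*
$$
\Delta(q,s)\ge\frac{M^2}{768}\Bigl(M-\frac{b2^j}a\Bigr)^2. \tag{5}
$$

PROOF. Put $\mu=aM-b2^j$, so that $|\mu|\le M/32$. Suppose that a set $S$ of size $s$ has $\Delta(S)$ smaller than the right side of (5). Then $\mu\ne0$.

Fix $x_0\ne0$ and let $H=\{u:u\cdot x_0=1\}$. In this proof, $\mathrm E$ and $\|\cdot\|$ denote the mean and the root mean square over $H$. Write $\hat S=\sigma(M+e)$, where $\sigma(u)=\pm1$ and $e=|\hat S|-M$. Since $0\notin H$ and $|H|=q/2$,
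$$M^2\|e\|^2\le\|\hat S^2-M^2\|^2\le48\Delta(S)<\frac{M^2\mu^2}{16a^2}.$$
Hence $a\|e\|<|\mu|/4$ and $\mathrm E\hat S^4\le4M^4$. The function
$$g=a\hat S-b2^j\sigma=\sigma(\mu+ae)$$
therefore satisfies
$$
\|g\|\le\tfrac54|\mu|,\qquad|\mathrm E\,g\hat S|\ge|\mu|M-(|\mu|+aM)\|e\|-a\|e\|^2\ge\tfrac12|\mu|M. \tag{6}
$$

Let $\Pi=u_0+V$ be a uniformly random $j$-dimensional flat in $H$. Such flats exist because $2^j\le M^2\le q/2$. For a function $\phi$ on $H$ and $x\in G/V^\perp$, put
$$\phi_\Pi(x)=2^{-j}\sum_{v\in V}\phi(u_0+v)(-1)^{v\cdot x}.$$
Then
$$
\hat S_\Pi(x)=\sum_{y\in S\cap(x+V^\perp)}(-1)^{u_0\cdot y} \tag{7}
$$
is an integer, and so is $2^j\sigma_\Pi(x)$. Thus $g_\Pi$ is integer-valued, and $|g_\Pi|^{4/3}\le g_\Pi^2$. Parseval's identity on $\Pi$ and Hölder's inequality give
$$
|\mathrm E\,g\hat S|=\Bigl|\mathrm E_\Pi\sum_xg_\Pi(x)\hat S_\Pi(x)\Bigr|\le\|g\|^{3/2}R^{1/4},\qquad R=\mathrm E_\Pi\sum_x\hat S_\Pi(x)^4. \tag{8}
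$$

To bound $R$, note that $\sum_x\hat S_\Pi(x)^4$ is the mean of
$$\hat S(u)\hat S(u+v)\hat S(u+v')\hat S(u+v+v')$$
over $u\in\Pi$ and $v,v'\in V$. The vectors $v,v'$ are linearly dependent with probability at most $3\cdot2^{-j}$. In that case the product has the form $\hat S(u)^2\hat S(u')^2$, with $u$ and $u'$ each uniform on $H$. These terms contribute at most $12M^42^{-j}$ to $R$.

Conditional on linear independence, the four points form a uniformly random ordered affine plane in $H$, whatever the value of $j$. The probability of independence is nondecreasing in $j$, and the dependent terms are nonnegative. So the independent terms contribute at most $\sum_x\hat S_H(x)^4$, the corresponding quantity for the flat $H$ itself. By (7), $\hat S_H$ takes values in $\{0,\pm1\}$ and has at most $s$ nonzero values. Since $s\le2M^2\le2M^42^{-j}$, we obtain $R\le16M^42^{-j}$.

Now (6) and (8) yield
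$$\tfrac12|\mu|M\le\bigl(\tfrac54|\mu|\bigr)^{3/2}\,2M2^{-j/4}.$$
This says that $|\mu|\ge\frac4{125}2^{j/2}>2^{j/2}/32$, a contradiction. □

COROLLARY 2. *Consider the values of $n$ with $5N/16<n<N/2$.*

(a) *There is an absolute constant $c>0$ such that, for every large $N$, at least $cN^{3/4}$ of them satisfy*
$$A_4^*(n,N)\ge\mathrm{LB}(n,N)+cN^{3/2}.$$

(b) *For every fixed $T$, all but $o(N)$ of them satisfy $A_4^*(n,N)\ge\mathrm{LB}(n,N)+TN$.*

The proof is in the Appendix. Part (b) shows that the integrality refinements of (1) mentioned in Section 1 can be attained for only a vanishing proportion of the values of $n$.

**5. A family of MA designs, and concluding remarks.** One of these exceptional values occurs at the boundary of the range of Theorem 1. It comes from the classical two-weight codes attached to hyperovals [see Calderbank and Kantor (1986)]. The optimality argument is the usual one for designs with two adjacent distances; compare Xu (2003).

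Let $Q\ge4$ be a power of two. A hyperoval is a set of $Q+2$ points of $\mathrm{PG}(2,Q)$ meeting every line in zero or two points. A conic together with its nucleus is an example. Let $S\subseteq\mathrm{GF}(Q)^3$ be the union of the corresponding one-dimensional subspaces, so that $|S|=Q^2+Q-1$.

THEOREM 4. *Let $N=2Q^3$ and $n=(Q-1)^2(Q+1)$. Deleting $S$ from the maximal even design gives an MA design, and*
$$A_4^*(n,N)=\mathrm{LB}(n,N)+\frac{(Q+2)(Q+1)(Q-1)^2}{6(Q^2+Q+1)}.$$

PROOF. A nonzero frequency $u$ determines a line of $\mathrm{PG}(2,Q)$. If this line contains $i$ points of the hyperoval, then $\hat S(u)=Qi-Q-1$. Thus $|\hat S(u)|$ is $Q-1$ for the $\binom{Q+2}2$ secant lines and $Q+1$ for the $\binom Q2$ other lines. Each line accounts for $Q-1$ frequencies, and substitution shows that $\Delta(S)$ is the stated fraction.

If $S'$ has the same size as $S$, then all its Fourier coefficients are odd. Therefore
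$$\sum_{u\ne0}\bigl(\hat S'(u)^2-(Q-1)^2\bigr)\bigl(\hat S'(u)^2-(Q+1)^2\bigr)\ge0.$$
As $\sum_{u\ne0}\hat S'(u)^2$ is fixed, $\Delta(S')\ge\Delta(S)$. Equality forces the same two moduli with the same multiplicities. Since $n>5N/16$, all weak MA designs thus have the same weight distribution. By the MacWilliams identities they have the same wordlength pattern, so all of them are MA. □

For $Q=4$ this gives $A_4^*(45,128)=2430$, which agrees with Table 2 of Chen and Cheng (2009).

Two questions are left open. First, the largest value of $A_4^*-\mathrm{LB}$ over $5N/16<n<N/2$ is now known to lie between $cN^{3/2}$ and $o(N^2)$. We have not determined its order, and the proof of Theorem 1 gives no useful rate. Second, we do not know whether $N^{2/3}$ in Theorem 1 can be replaced by $N^{1/2}$. Our construction uses vectorial bent functions, and $N^{2/3}$ corresponds to Nyberg's (1991) bound on their number of outputs.

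## APPENDIX: PROOFS

We use the following matching theorem, which originates with Frankl and Rödl (1985) and follows in this form from Pippenger and Spencer (1989).

THEOREM 5. *For every $h\ge2$ and $\varepsilon>0$ there is $\delta>0$ with the following property. If an $h$-uniform hypergraph is regular of degree $D\ge1$, and every two vertices lie in at most $\delta D$ edges, then it has a matching covering all but a fraction $\varepsilon$ of its vertices.*

PROOF OF LEMMA 4. For $c\in B$, let $Y_c=\mathbb F_2^{w_c}\times\mathbb F_2^{w_c}$, with the quadratic form $\beta_c(y',y'')=y'\cdot y''$. Every Fourier coefficient of $(-1)^{\beta_c}$ is $\pm2^{w_c}$. Choose a linear functional $l_c$ on $C$ with $l_c(c)=1$. Put
$$Y=\prod_{c\in B}Y_c,\qquad C'=C\oplus\bigoplus_{c'\in B}\bigl((C/\langle c'\rangle)\otimes Y_{c'}\bigr).$$
For $y\in Y$, define a linear injection $P_y:C\to C'$ and a linear functional $\varphi_y$ on $C$ by
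$$P_y(c)=\Bigl(c,\bigl((c\bmod c')\otimes y_{c'}\bigr)_{c'\in B}\Bigr),\qquad\varphi_y(c)=\sum_{c'\in B}l_{c'}(c)\beta_{c'}(y_{c'}).$$

For $c,c'\in B$, the class $c\bmod c'$ vanishes exactly when $c=c'$. Hence $P_y(c)$ determines $c$ and every $y_{c'}$ with $c'\ne c$, but does not depend on $y_c$. The set $B'=\{P_y(c):c\in B,\ y\in Y\}$ therefore omits zero and has size
$$|B'|=\sum_{c\in B}|Y|4^{-w_c}=|Y|\varrho^{-2}\sum_cF_c^2.$$

Consider the hypergraph on $X\setminus\{0\}$ whose edges are the distinct images of $B'$ under linear injections $C'\to X$. The group $\mathrm{GL}(X)$ is doubly transitive on its vertices. So the hypergraph is regular, and the ratio of codegree to degree is $(|B'|-1)/(2^r-2)$. By Theorem 5, for large $r$ there are linear injections $L_1,\ldots,L_J$ such that the sets $U_i=L_iB'$ are disjoint and cover at least $(1-\varepsilon)2^r$ points. (If $|B'|=1$, this is trivial.) This proves (iii).

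Define $\Phi_i$ by
$$c\cdot\Phi_i(x,y)=x\cdot L_iP_y(c)+\varphi_y(c)\qquad(c\in C).$$
It has degree at most two, and (i) holds because $L_iP_y$ is injective. Finally,
$$\widehat{F\circ\Phi_i}(u,v)=2^r\sum_{c\in B,\ y\in Y:\ L_iP_y(c)=u}F_c(-1)^{\varphi_y(c)+v\cdot y}.$$
The sum is empty unless $u\in U_i$. For $u\in U_i$, the vector $c$ and all components of $y$ other than $y_c$ are fixed, while $y_c$ is free. The exponent is then $\beta_c(y_c)$ plus an affine function of $y_c$. The modulus is $2^r|F_c|2^{w_c}=\varrho2^r$, which proves (ii). □

PROOF OF PROPOSITION 2. Let $h=\lfloor\log_4s\rfloor$ and $\rho=\lim s/4^h$. We first construct a function on a fixed space whose sign is given by a quadratic polynomial. Its modulus will serve as a system of weights for a family of graphs.

*Step 1. The weights.* Choose $p\in\sqrt\rho\,2^{\mathbb Z}\cap(0,1)$. Let $f_0$ be given by Lemma 3 with $a=p$ and tolerance $\varepsilon p$. Apply Lemma 4 to $F(x_0,x)=(-1)^{x_0}f_0(x)$, and fix one admissible $r$.

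Let $Z=(\mathbb F_2\times Y)^J$, with coordinates $(\eta_i,y_i)$. Let $\iota_i(y)$ equal $(1,y)$ in block $i$ and zero in the other blocks. By (3), we obtain a function $\Psi$ on $W=X\times Z$ such that $|\hat\Psi|$ takes only the values $0$ and $A=\varrho2^r$. The value zero occurs on a fraction at most $\varepsilon$ of the frequencies, and $A^2=\rho4^{h_0}$ for an integer $h_0$.

Put $f=|\Psi|$ and $\tau=\sum f$. By (i), $\sum f(1-f)\le\varepsilon\tau$. By Parseval's identity, $(1-\varepsilon)A^2\le\sum f^2\le A^2$. Hence $\tau=(1+O(\varepsilon))A^2$.

Let $z_i(x,y)$ be the $x_0$-coordinate of $\Phi_i(x,y)$. Since $z_i(x,0)$ is affine in $x$, the polynomial
$$z=\sum_{i=1}^J\bigl[z_i(x,y_i)+(1+\eta_i)z_i(x,0)\bigr]$$
on $W$ has degree at most two. It vanishes at zero and agrees with $z_i$ on $X\times\iota_i(Y)$. Thus $\Psi=(-1)^zf$. All these objects depend only on $\varepsilon$ and $\rho$.

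*Step 2. The graphs.* Put $t=h-h_0$, $Q=2^t$ and $b=d-2t$. Then
$$Q^2A^2=(1+o(1))s=(1+o(1))M^2.$$
The hypotheses give $b\to\infty$ and $2^{t-b}=Q^3/q\to\infty$. We may therefore assume that $1\le b\le t$ and $t\ge\dim W$.

Let $K=\mathrm{GF}(Q)$ and $\psi(x)=(-1)^{\mathrm{Tr}\,x}$. Write $z(w)=\sum_iw_il_i(w)$ with linear functionals $l_i$. Choose trace-dual bases $(\theta_i)$ and $(\theta_i')$ of $K$, and put
$$\lambda(w)=\sum_iw_i\theta_i,\qquad\lambda'(w)=\sum_il_i(w)\theta_i'.$$
These maps are linear, $\lambda$ is injective, and $\mathrm{Tr}(\lambda(w)\lambda'(w))=z(w)$.

Let $\Lambda$ be a $b$-dimensional subspace of $K$, and let $\Lambda^\perp$ be its annihilator under the trace form. Identify $G$ with $K\times K\times(K/\Lambda^\perp)$. Its characters are indexed by $(u,u',c)\in K\times K\times\Lambda$. Define
$$\Gamma_w=\bigl\{\bigl(x,y,\sqrt{xy}+x\lambda(w)+y\lambda'(w)+\Lambda^\perp\bigr):x,y\in K\bigr\},\qquad g_0=\sum_{w\in W}f(w)1_{\Gamma_w}.$$
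The sum of $g_0$ over the fiber above each $(x,y)$ is $\tau$. So $\sum g_0=\tau Q^2$, and $\hat g_0(u,u',0)=0$ for $(u,u')\ne(0,0)$.

For $c\ne0$, we use $\psi(c\sqrt{xy})=\psi(c^2xy)$ and sum first over $x$ to get
$$
\begin{aligned}
\hat\Gamma_w(u,u',c)&=Q\,\psi\Bigl(\frac{(u+c\lambda(w))(u'+c\lambda'(w))}{c^2}\Bigr)\\
&=Q\,\psi\Bigl(\frac{uu'}{c^2}\Bigr)(-1)^{z(w)}\,\psi\Bigl(\frac{u\lambda'(w)+u'\lambda(w)}c\Bigr).
\end{aligned}
$$
The sign $(-1)^{z(w)}$ is the same for every $c\ne0$. The last factor is a character of $W$. Since $\lambda$ is injective, it runs equally often through all characters as $u'$ varies.

Consequently $|\hat g_0(u,u',c)|$ is $Q$ times the corresponding value of $|\hat\Psi|$. It equals $QA$ on a fraction at least $1-\varepsilon$ of the frequencies with $c\ne0$, and is zero on the rest. As $2^{-b}\to0$, eventually
$$
\bigl\||\hat g_0|-M\bigr\|_4=O(\varepsilon^{1/4}M). \tag{9}
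$$

*Step 3. Removing the overlaps.* For $w\ne0$, the set
$$\Omega_w=\{(x,y):x\lambda(w)+y\lambda'(w)\in\Lambda^\perp\}$$
is a subspace of $K^2$ of codimension $b$. Distinct graphs meet only above $\Omega=\bigcup_{w\ne0}\Omega_w$, and $|\Omega|\le|W|2^{-b}Q^2=o(Q^2)$.

Let $g$ equal the constant $\tau2^{-b}$ on the fibers above $\Omega$, and let $g=g_0$ elsewhere. For large $b$, we have $0\le g\le1$. Moreover,
$$\sum g=\tau Q^2,\qquad\sum g(1-g)\le\varepsilon\tau Q^2+\tau|\Omega|.$$
This gives the first two conditions in (4).

The difference $\hat g_0-\hat g$ vanishes for $c=0$ and equals $\widehat{1_\Omega g_0}$ for $c\ne0$. The indicator of a subspace is an average of characters. By inclusion–exclusion, $1_\Omega$ is therefore a combination of characters of $K^2$ whose coefficients have absolute sum at most $2^{|W|}$. Multiplication by such a character shifts $(u,u')$ and leaves $c$ unchanged. Hence $|\hat g_0-\hat g|\le2^{|W|}QA$ everywhere.

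Parseval's identity now gives
$$\|\hat g_0-\hat g\|_4^4\le4^{|W|}Q^2A^2\sum(g_0-g)^2\le4^{|W|}Q^2A^2\tau^2|\Omega|=o(M^4).$$
Together with (9), this proves the last condition in (4). □

PROOF OF THEOREM 2. In this proof, put $q=N/16$ and $\nu=n/5$, so that $0.85q\le\nu\le q$. By the theorem of Xu and Cheng, it suffices to consider factor representations $\bigcup_{i=1}^5\{p_i\}\times S_i$. Here the $S_i$ lie in a vector space of size $q$, and the only linear relation among $p_1,\ldots,p_5\in\mathbb F_2^4$ is that their sum is zero. Counting ordered quadruples with sum zero gives
$$
24A_4+3n^2-2n=\frac1q\sum_uP(u),\qquad P=3\Bigl(\sum_i\hat S_i^2\Bigr)^2-2\sum_i\hat S_i^4. \tag{10}
$$

Write $|S_i|=\nu+x_i$ and $D=\sum x_i^2$. Since $\sum x_i=0$ and $x_i\le\nu$,
$$P(0)=65\nu^4+18\nu^2D+3D^2-8\nu\sum x_i^3-2\sum x_i^4\ge65\nu^4+10\nu^2D.$$
Also $P\ge(\sum_i\hat S_i^2)^2$. By Parseval's identity and the Cauchy–Schwarz inequality,
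$$\frac1q\sum_{u\ne0}P(u)\ge\frac{(5\nu(q-\nu)-D)^2}{q^2}\ge n^2\Bigl(1-\frac\nu q\Bigr)^2-\frac{10\nu D}q.$$
For $\nu\ge1$, the quantity in (10) is thus at least
$$
65\nu^4/q+n^2(1-\nu/q)^2. \tag{11}
$$

For the upper bound, choose sizes with $|x_i|<1$. Then $P(0)/q=65\nu^4/q+O(q)$. Passing to a subsequence, assume that $\nu/q\to\alpha$.

If $\alpha=1$, apply Lemma 2 to constant functions, taking the whole space when the required size is $q$. This gives $\|\hat S_i\|_4=o(\sqrt q)$, so the nonzero frequencies contribute $o(q^2)$ to (10).

If $\alpha<1$, use Proposition 1 with $\ell=5$, followed by Lemma 2. This gives sets of the required sizes with $\|\hat S_i-\hat g_i\|_4=O(\sqrt{\varepsilon q})$. At each nonzero frequency, at most one $\hat g_i$ is nonzero. Hölder's inequality therefore gives
$$\frac1q\sum_{u\ne0}P(u)\le\bigl(5\alpha(1-\alpha)q\bigr)^2+O(\sqrt\varepsilon\,q^2).$$

Since $\varepsilon$ is arbitrary, (11) is attained to within $o(q^2)$ in both cases. Substitution in (10) completes the proof. □

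PROOF OF COROLLARY 2. We use (2), with $s=\tilde n<3q/8$.

(a) As $s$ runs from $q/8$ to $q/4$, $M(s)$ increases from $(\sqrt7/8+o(1))\sqrt q$ to $(\sqrt3/4+o(1))\sqrt q$ in steps of order $q^{-1/2}$. Choose $j$ with $\sqrt q/100<2^j\le\sqrt q/50$. For some integer $b$, this range contains the interval
$$b2^j+[2^{j/2}/64,\ 2^{j/2}/32].$$
The number of $s$ with $M(s)$ in this interval is of order $q^{3/4}$. For each of them, Theorem 3 with $a=1$ gives $\Delta(q,s)\ge M^22^j/(768\cdot64^2)$, which is of order $q^{3/2}$.

(b) Fix $\varepsilon>0$ and $L\ge1$. Put $a_j=2^{j/2}/L$. Let $E_j\subseteq\mathbb R$ be the union of the intervals
$$b2^j/a+[L/128,\ L/64],$$
where $a\in[a_j,2a_j]$ is odd and $b$ is an integer coprime to $a$. If $M\in E_j$ and $2^j\le M^2$, Theorem 3 gives
$$
\Delta(q,s)\ge M^2L^2/(768\cdot128^2). \tag{12}
$$

The points $b2^j/a$ are at least $2^j/(4a_j^2)=L^2/4$ apart, so the intervals are disjoint. The set $E_j$ has period $2^j$. Summing Euler's function over the odd $a\in[a_j,2a_j]$ shows that each period contains $(6/\pi^2+o(1))a_j^2$ intervals. Thus the density of $E_j$ tends to a constant $\gamma=\gamma(L)>0$ as $j\to\infty$.

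For fixed $i$, the points $b2^j/a$ become equidistributed modulo $2^i$ as $j\to\infty$. Indeed, multiplication by $2^{j-i}$ permutes the reduced residues modulo the odd number $a$, and reduced fractions with denominator $a$ become equidistributed modulo one as $a\to\infty$. So if $R$ is a finite union of intervals modulo $2^i$, the density of $R\cap E_j$ tends to $\gamma$ times the density of $R$.

We can therefore choose $j_1<\cdots<j_k$ successively so that the complement of $E_{j_1}\cup\cdots\cup E_{j_k}$ has density at most $(1-\gamma/2)^k\le\varepsilon$. These indices do not depend on $q$.

For $\varepsilon q\le s<3q/8$, the derivative of $M(s)$ is of order $q^{-1/2}$, and its second derivative is $O(q^{-3/2})$. Hence, as $q\to\infty$, these values of $M$ become equidistributed modulo $2^{j_k}$. It follows that (12) holds, with $M^2\ge\varepsilon q/2$, for all but $(2\varepsilon+o(1))q$ values of $s<3q/8$. Choose $L$ so large, in terms of $\varepsilon$ and $T$, that the right side of (12) is then at least $TN$. Since $\varepsilon$ is arbitrary, (b) follows. □
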